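# Matrix cocycles at negative t: uniqueness of equilibrium measures and analyticity down to the freezing point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mohammadpour and Quas described the equilibrium measures of $t\log\|A^n\|$, for all $t$, for one pair of parabolic matrices. We treat every one-step $\mathrm{SL}_2(\mathbb C)$ cocycle. On $t<0$ there is at most one phase transition, and it is a freezing transition. Above it the pressure is real analytic, and the equilibrium measure is unique, fully supported and weak Bernoulli. Compact alphabets are allowed, so this proves a conjecture of Rush on random matrix products. In every dimension, we show that at most one ergodic equilibrium measure has a simple top Lyapunov exponent.

## 1. Introduction

### 1.1 Setting

Let $\mathcal I$ be a compact metric space with a finite, fully supported Borel measure $m$. Let $a\mapsto A_a\in\mathrm{GL}_d(\mathbb C)$ be continuous, with $d\ge2$, and let $T$ be the shift on $\mathcal I^{\mathbb Z}$. For a word $w=w_0\cdots w_{n-1}$ put $A_w=A_{w_{n-1}}\cdots A_{w_0}$. Write $x_{[i,j)}=x_i\cdots x_{j-1}$ and $A^n(x)=A_{x_{[0,n)}}$. With the Euclidean operator norm, the *pressure* is
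$$P(t)=\lim_{n\to\infty}\frac1n\log Z_n(t),\qquad Z_n(t)=\int_{\mathcal I^n}\|A_w\|^t\,dm^n(w).$$

For an invariant probability measure $\nu$, let $\nu_n$ be the law of $x_{[0,n)}$ and $\rho_n=d\nu_n/dm^n$. Put
$$h(\nu)=-\lim_n\frac1n\int\log\rho_n\,d\nu_n,\qquad F_t(\nu)=h(\nu)+t\lambda_1(\nu).$$
Here $h(\nu)=-\infty$ if some density does not exist, and $\lambda_1\ge\lambda_2\ge\cdots$ are the Lyapunov exponents. An *equilibrium measure* is a $\nu$ with $F_t(\nu)=P(t)$.

If $\mathcal I$ is finite and $m$ is counting measure, then $h$ is the Kolmogorov–Sinai entropy, and this is the setting of [MQ]. If $m$ is a compactly supported probability measure on matrices, then $P$ is the moment Lyapunov function of the i.i.d. product.

### 1.2 Known results

We abbreviate "strongly irreducible and proximal" to SIP.

* For $t>0$, irreducible finite tuples have a unique equilibrium measure [FK]. For real SIP matrices, $P$ is analytic on $(-\varepsilon,\infty)$ for some $\varepsilon>0$ [LP, GL].
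* For typical cocycles, existence and uniqueness are known for negative $t$ close to $0$ [R1]; see also [MV]. Dominated planar tuples are understood for all $t$ [BKM].
* Freezing occurs for certain elliptic $\mathrm{SL}_2(\mathbb R)$ cocycles [DGR], [R1, §10].
* Mohammadpour and Quas [MQ] treat the pair
$$U_0=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad U_1=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
For $t\le-2$ they show that $P(t)=0$ and that the ergodic equilibrium measures are the two fixed point masses. For $t>-2$ they show that $P(t)>0$ and that there is a unique, fully supported equilibrium measure. The same free energy occurs in the Farey spin chain, whose transition is of second order [FKO].
* The strongest general result I know is due to Rush [R2, Theorem 1.5]. For compactly supported SIP measures on $\mathrm{SL}_2(\mathbb R)$, he proves analyticity down to the point where Le Page's transfer operator loses its spectral gap on Hölder spaces. That point lies in $[-1,0)$. He conjectures that $P$ is analytic everywhere except at the freezing point [R2, Conjecture 1.2].

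### 1.3 New results

Suppose $A_a\in\mathrm{SL}_2(\mathbb C)$. Then $P$ is convex and non-decreasing. Put
$$P(-\infty)=\lim_{t\to-\infty}P(t),\qquad t_c=\sup\{t\le0:P(t)=P(-\infty)\}\in[-\infty,0].$$

**Theorem 1.** *Let $A_a\in\mathrm{SL}_2(\mathbb C)$ for all $a$.*

1. *$P$ is constant on $(-\infty,t_c]$ and real analytic on $(t_c,0)$.*
2. *For $t_c<t<0$ there is exactly one equilibrium measure $\mu_t$. It is fully supported and weak Bernoulli, and $P'(t)=\lambda_1(\mu_t)>0$.*
3. *For $t<t_c$ the equilibrium measures are exactly the invariant measures with $\lambda_1=0$ and $h=P(-\infty)$. If $-\infty<t_c<0$, there is at most one further ergodic equilibrium measure at $t_c$.*

No irreducibility, positivity, discreteness or separation is assumed. For SIP measures on $\mathrm{SL}_2(\mathbb R)$, analyticity near $[0,\infty)$ is known [LP, GL], and $P'(0)>0$ by Furstenberg's theorem. So we obtain Rush's conjecture; his notation for our $t_c$ is $t_0$.

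**Corollary.** *For every compactly supported SIP probability measure on $\mathrm{SL}_2(\mathbb R)$, the function $P$ is real analytic on $\mathbb R\setminus\{t_c\}$.*

Theorem 1 follows from two more general results.

**Theorem 2.** *Let $d\ge2$ and $t<0$. There is at most one ergodic equilibrium measure $\mu$ with $\lambda_1(\mu)>\lambda_2(\mu)$. If it exists, it is fully supported and weak Bernoulli. It is also Gibbs in probability: for each $\eta>0$ there is $C$ such that, for all $n$,*
$$\mu_n\Big\{w:\ C^{-1}\le\frac{\rho_n(w)}{e^{-nP(t)}\|A_w\|^t}\le C\Big\}\ge1-\eta.\tag{1}$$

For $d=2$ define
$$P_*(t)=\lim_{\varepsilon\downarrow0}\ \sup\{F_t(\nu):\nu\text{ ergodic},\ \lambda_1(\nu)-\lambda_2(\nu)\le\varepsilon\},\qquad\sup\emptyset=-\infty.$$

**Theorem 3.** *Let $d=2$. The set $\{t<0:P(t)>P_*(t)\}$ is open, and $P$ is real analytic on it. For each $t$ in this set there is exactly one equilibrium measure. It is ergodic and has $\lambda_1>\lambda_2$.*

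The next theorem locates the transition for a class containing the example of [MQ].

**Theorem 4.** *Let $2\le|\mathcal I|<\infty$, let $m$ be counting measure, and let $A_a\in\mathrm{SL}_2(\mathbb C)$. Suppose that some product is parabolic and that*
$$\delta:=\inf\Big\{s:\sum_w\|A_w\|^{-s}<\infty\Big\}<\infty,$$
*where the sum is over all finite words. Then $t_c=-\delta$ and $P(t_c)=0$. For $t<-\delta$ the equilibrium measures are exactly the invariant measures with $\lambda_1=0$. If $\delta\le2$, the same holds at $t=-\delta$.*

A discrete subgroup of $\mathrm{SL}_2(\mathbb R)$ has $O(R^2)$ elements of norm at most $R$. So $\delta\le2$ whenever the matrices freely generate a subsemigroup of such a group.

For $(U_0,U_1)$, the vectors $U_w(1,1)^{\mathsf T}$ list each coprime pair of positive integers once, so $\delta=2$. The only ergodic measures with $\lambda_1=0$ are the two fixed point masses [MQ, Lemma 3.2]. Thus Theorems 1 and 4 recover the main theorem of [MQ] for $t<0$. The range $t\ge0$ was already classical.

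**Proposition 5.** *There are SIP cocycles over finite alphabets with each of the following properties.*

* **(a)** *The matrices lie in $\mathrm{SL}_2(\mathbb Z)$ and $P$ is not differentiable at $t_c$.*
* **(b)** *The matrices lie in $\mathrm{GL}_2(\mathbb R)$ and $P$ has at least $J$ points of non-differentiability, for any prescribed $J$.*
* **(c)** *There are two matrices, in $\mathrm{GL}_4(\mathbb R)$, and no equilibrium measure exists for any $t\le-2$.*

Part (a) answers [R2, Question 1.4] negatively. Part (b) shows that Theorem 1 needs its determinant assumption, and it disproves [R2, Conjecture 1.3] as stated for $\mathrm{GL}_d$.

I do not prove analyticity for $d\ge3$, nor that equilibrium measures always exist for $t\le t_c$ in Theorem 1.

**Method.** For $t<0$ the weight $\|A_w\|^t$ is supermultiplicative, so concatenating words never loses weight. Two different equilibrium measures would therefore produce too many heavy words. For analyticity, we cut orbits at times where the whole past and the whole future are aligned. This construction is modelled on Kesten's irreducible bridges [Ke] and on the renewal theory of self-attracting polymers [IV]. It is also related to Gouëzel's pivotal times [Go]. The idea of deriving exponential tails from continuity of exponents along maximizing sequences comes from Buzzi, Crovisier and Sarig [BCS].

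## 2. Preliminaries

From now on $t<0$. Put $\psi(w)=e^{-|w|P(t)}\|A_w\|^t$. For Borel $W\subset\mathcal I^n$ put $\Psi(W)=\int_W\psi\,dm^n$. We write $\Psi_t$ when $t$ varies. Submultiplicativity of the norm and Fekete's lemma give
$$\psi(uv)\ge\psi(u)\psi(v),\qquad\Psi(\mathcal I^n)\le1.\tag{2}$$

Let $\ell(M)=\log(\sigma_1(M)/\sigma_2(M))$, where the $\sigma_i$ are singular values, and let $\ell(w)=\ell(A_w)$. Fix $b\ge1$ with $\big|\log\|A_w\|\big|\le b|w|$ and $\ell(w)\le b|w|$ for all $w$. Birkhoff sums are denoted by $S_n$.

Besides the theorems of Birkhoff, Kingman and Oseledets, we use the following standard facts. For entropy over general alphabets, see [Ge, Chapter 15] and [Ba].

**(E1)** The functions $h$ and $\lambda_1$ are affine and upper semicontinuous. Each is the integral of its values over the ergodic decomposition. Also $\lambda_1(\nu)=\inf_n\frac1n\int\log\|A^n\|\,d\nu$.

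**(E2)** Let $\nu$ be ergodic with $h(\nu)>-\infty$. The conditional law of $x_0$ given $(x_i)_{i<0}$ has an $m$-density $e^{-I(x)}$, where $I\in L^1(\nu)$ and $\int I\,d\nu=h(\nu)$. The Shannon–McMillan–Breiman theorem for densities says that $-\frac1n\log\rho_n\to h(\nu)$ almost everywhere. Hence
$$\frac1n\log\frac{\psi(x_{[0,n)})}{\rho_n(x_{[0,n)})}\longrightarrow F_t(\nu)-P(t)\quad\nu\text{-a.e.}\tag{3}$$

**(E3)** The *$L$-th power* of the cocycle has alphabet $(\mathcal I^L,m^L)$, shift $T^L$ and pressure $LP$. For a $T^L$-invariant measure $\omega$ put $\bar\omega=\frac1L\sum_{j<L}T^j_*\omega$. The entropy and exponents of $\omega$ for the power are $L$ times those of $\bar\omega$. If $\omega$ is $T^L$-ergodic, then $\bar\omega$ is $T$-ergodic.

By (2), $\int(\psi/\rho_n)\,d\nu_n\le1$. So (3) gives $F_t(\nu)\le P(t)$ for ergodic $\nu$, and (E1) extends this to all $\nu$.

Let $W\subset\mathcal I^n$ have $\Psi(W)>0$. Concatenate independent words with law $\pi=\Psi|_W/\Psi(W)$ to obtain a $T^n$-invariant measure $\omega$. Put $\nu_W=\bar\omega$.

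**Lemma 2.1.** *The measure $\nu_W$ is ergodic, and $F_t(\nu_W)\ge P(t)+\frac1n\log\Psi(W)$.*

*Proof.* Ergodicity follows from (E3), which also gives
$$nh(\nu_W)=\log\Psi(W)+nP(t)-t\int\log\|A_w\|\,d\pi,\qquad n\lambda_1(\nu_W)\le\int\log\|A_w\|\,d\pi.$$
Multiply the inequality by $t<0$ and add. ∎

Taking $W=\mathcal I^n$ recovers the known variational principle. In particular there is a *maximizing sequence*, meaning a sequence of ergodic measures $\nu_j$ with $F_t(\nu_j)\to P(t)$.

If $\nu$ is ergodic and $\lambda_1>\lambda_2$, let $E(x)$ be the top Oseledets line and $H(x)$ the sum of the other Oseledets spaces. Put $f(x)=\log\|A_{x_0}|_{E(x)}\|$. This function is bounded, and $\int f\,d\nu=\lambda_1$. Since $\|A^n|_H\|/\|A^n|_E\|\to0$, we have almost everywhere
$$0\le\log\|A^n(x)\|-S_nf(x)\le D(x)<\infty\quad\text{for all }n,\tag{4}$$
where $D(x)$ is the supremum over $n$ of the middle expression.

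## 3. Proof of Theorem 2

Let $\mu$ be an ergodic equilibrium measure with $\lambda_1>\lambda_2$.

### Step 1. The Gibbs estimate

The conditional density of $x_{[0,n)}$ given the past is $e^{-S_nI}$. So for every Borel function $u\ge0$ on $\mathcal I^n$,
$$\int u(x_{[0,n)})\,e^{S_nI}\,d\mu\le\int u\,dm^n.\tag{5}$$

Put $g=I+tf-P(t)$. Then $\int g\,d\mu=0$. Fix $\eta\in(0,1)$, and choose $K$ so that $\Lambda=\{e^{|t|D}\le K\}$ has measure greater than $1-\eta$. By (4),
$$e^{S_lg}\le Ke^{S_lI}\psi(x_{[0,l)})\quad\text{on }\Lambda.\tag{6}$$
By (5) and (2), it follows that $\int_\Lambda e^{S_lg}\,d\mu\le K$ for every $l$.

We turn this upper bound into a lower bound. Fix $n$. Let $r$ be the first return time to $\Lambda$ under $T^n$, and put $G(x)=S_{nr(x)}g(x)$ on $\Lambda$. Let $\Lambda'=\bigcup_{j\in\mathbb Z}T^{nj}\Lambda$. By Kac's formula, $\int_\Lambda r\,d\mu\le1$, the function $G$ is integrable, and
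$$\int_\Lambda G\,d\mu=\int_{\Lambda'}S_ng\,d\mu=\lim_{j\to\infty}\int_{\Lambda'}\frac1jS_{nj}g\,d\mu=0.$$
The second equality uses the $T^n$-invariance of $\Lambda'$. The third is the $L^1$ ergodic theorem for $T$.

Since $G^+\le r+e^{G-r}$,
$$\int_\Lambda G^-\,d\mu=\int_\Lambda G^+\,d\mu\le1+\sum_{j\ge1}e^{-j}\int_\Lambda e^{S_{nj}g}\,d\mu\le1+K.$$
On $\Lambda\cap T^{-n}\Lambda$ we have $G=S_ng$. So outside a set of measure $3\eta$, we have $x\in\Lambda$ and $S_ng\ge-(1+K)/\eta$.

By (5) with $u=\rho_n$, we have $\rho_ne^{S_nI}\le1/\eta$ outside a set of measure $\eta$. Combining these facts with (6),
$$\rho_n\le\eta^{-1}Ke^{(1+K)/\eta}\,\psi$$
outside a set of measure $4\eta$. In the other direction, $\mu_n\{\rho_n<\eta\psi\}\le\eta$ by (2). The constants do not depend on $n$, so (1) follows.

In particular, there is $c(\mu)>0$ such that for all $n$ and all Borel $W\subset\mathcal I^n$,
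$$\mu_n(W)\ge\tfrac12\quad\Longrightarrow\quad\Psi(W)\ge c(\mu).\tag{7}$$

### Step 2. Uniqueness

Suppose $\mu'\ne\mu$ is another such measure. Choose $p$ and a continuous real function $y$ on $\mathcal I^p$ with $\int y\,d\mu_p=1$ and $\int y\,d\mu'_p=0$. Let $Y(w)$ be the sum of $y$ over the factors of $w$ of length $p$.

Fix $J$. For $1\le j\le J$ put
$$V_j=\{w\in\mathcal I^{jn}:|Y(w)-jn|\le n/5\},\qquad V_j'=\{w\in\mathcal I^{jn}:|Y(w)|\le n/5\}.$$
For large $n$, these sets have measure at least $1/2$ for $\mu$ and $\mu'$ respectively.

On the set of concatenations $V_jV'_{J+1-j}\subset\mathcal I^{(J+1)n}$ we have $|Y-jn|\le2n/5+O(1)$. So these $J$ sets are disjoint for large $n$. By (2) and (7), $1\ge Jc(\mu)c(\mu')$. This is false for large $J$.

### Step 3. Full support

Suppose $V\subset\mathcal I^p$ is nonempty and open with $\mu_p(V)=0$. The sets $(V^c)^j\,V\,(V^c)^{J+1-j}$, $1\le j\le J$, are disjoint. By (2) and (7), each has $\Psi$-mass at least $c(\mu)^2\Psi(V)>0$. For large $J$ this contradicts (2).

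### Step 4. The weak Bernoulli property

Let $\beta(k)\in[0,1]$ be the total variation distance between the joint law of $((x_i)_{i\le0},(x_i)_{i\ge k})$ and the product of its two marginals. Weak Bernoulli means $\beta(k)\to0$.

We use Berbee's theorem [Be]; see also [Br, §4]. For a stationary ergodic process, $\beta(k)$ decreases to $1-1/p$ for some $p\in\mathbb N\cup\{\infty\}$. If $p<\infty$, then $T^p$ has exactly $p$ ergodic components.

By (E3), each $T^L$-ergodic component of $\mu$ is an equilibrium measure with $\lambda_1>\lambda_2$ for the $L$-th power. By Step 2 there is only one. So every power of $T$ is ergodic, and it suffices to show $\beta(1)<1$.

Put $u=x_{[-n,0)}$ and $v=x_{[0,n)}$. By (4),
$$\log\|A_{uv}\|\ge S_{2n}f(T^{-n}x)\ge\log\|A_u\|+\log\|A_v\|-D(T^{-n}x)-D(x).$$
Together with (1), this gives constants $C_i\ge1$, independent of $n$, such that with probability at least $1/2$,
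$$\rho_{2n}(uv)\le C_1\psi(uv)\le C_2\psi(u)\psi(v)\le C_3\rho_n(u)\rho_n(v).$$
Thus the total variation distance between $\mu_{2n}$ and $\mu_n\otimes\mu_n$ is at most $1-1/(2C_3)$. Letting $n\to\infty$ gives $\beta(1)<1$. ∎

## 4. Existence in dimension two

In §§4–5 we take $d=2$. The functions $t\mapsto F_t(\nu)$ are $b$-Lipschitz when finite. So $P$ is $b$-Lipschitz, and so is $P_*$ unless it is identically $-\infty$. The set in Theorem 3 is therefore open.

Fix $t$ in this set. There is $\varepsilon\in(0,1)$ such that, for ergodic $\nu$,
$$\lambda_1(\nu)-\lambda_2(\nu)\le\varepsilon\quad\Longrightarrow\quad F_t(\nu)\le P(t)-\varepsilon.\tag{8}$$

Call $w$ *flat* if $\ell(w)\le\varepsilon|w|$. In dimension two, $\ell(M)=2\log\|M\|-\log|\det M|$, so $\ell$ is subadditive. If $W$ is the set of flat words of length $n$ and $\Psi(W)>0$, then $\nu_W$ satisfies the hypothesis of (8). Lemma 2.1 gives
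$$\Psi\{\text{flat words of length }n\}\le e^{-\varepsilon n}.\tag{9}$$

**Lemma 4.1.** *There are $\theta,C>0$ such that, for all large $N$, each word $w$ with $|w|\ge N$ has a factorization $w=u_1\cdots u_k$ with these properties:*

* *every $u_i$ has length at least $\theta N$;*
* *every $u_i$ of length at least $N$ is flat;*
* *$\sum_i\log\|A_{u_i}\|\le\log\|A_w\|+C|w|/\sqrt N$.*

*Proof.* The group $\mathrm{GL}_2(\mathbb C)$ acts isometrically on hyperbolic $3$-space, with $\operatorname{dist}(o,Mo)=\ell(M)$ for the standard base point $o$. Let $w$ be a non-flat word of large length $n$, and put $z_j=A_{w_{[0,j)}}^{-1}o$. Then $\operatorname{dist}(z_i,z_j)=\ell(w_{[i,j)})$ for $i<j$. The broken geodesic through $z_0,\dots,z_n$ has length at most $bn$.

In a Gromov hyperbolic geodesic space, consider a path of length at most $l$, where $l\ge2$. Each point of a geodesic joining its endpoints is within $O(\log l)$ of the path [BH, III.H.1.6]. So for large $n$, some $z_j$ is within $\sqrt n$ of the midpoint of $[z_0,z_n]$.

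Cut $w=uv$ at $j$. Both $\ell(u)$ and $\ell(v)$ are within $\sqrt n$ of $\ell(w)/2>\varepsilon n/2$. With $\theta=\varepsilon/(3b)$ and $n$ large, this gives
$$|u|,|v|\ge\theta n,\qquad\log\|A_u\|+\log\|A_v\|-\log\|A_w\|=\tfrac12\big(\ell(u)+\ell(v)-\ell(w)\big)\le\sqrt n.$$
Moreover $\sqrt n\le C'\big(\sqrt{|u|}+\sqrt{|v|}-\sqrt n\big)$, where $C'=(\sqrt\theta+\sqrt{1-\theta}-1)^{-1}$.

Now start from any $w$ with $|w|\ge N$. Keep cutting non-flat pieces of length at least $N$ until none remain. The errors telescope, and their sum is at most $C'\sum_i\sqrt{|u_i|}\le C'|w|/\sqrt{\theta N}$. ∎

The next lemma supplies the lower semicontinuity of $\lambda_1$ needed for existence.

**Lemma 4.2.** *For each $\eta>0$ there are $N'$ and $\gamma>0$ such that every ergodic $\nu$ with $F_t(\nu)>P(t)-\gamma$ satisfies*
$$\frac1{N'}\int\log\|A^{N'}\|\,d\nu\le\lambda_1(\nu)+(1+4b)\eta.$$

*Proof.* Take $N$ large, with $C/\sqrt N\le\eta$. Let $W_n\subset\mathcal I^n$ be the closed set of words having a factorization as in Lemma 4.1 in which the pieces of length at least $N$ have total length at least $\eta n$.

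For such a factorization, $\psi(w)\le e^{|t|Cn/\sqrt N}\prod_i\psi(u_i)$. Fix the sequence of lengths. By (2) and (9), the integral of this product over the permitted pieces is at most $e^{-\varepsilon\eta n}$. The number of sequences of lengths is at most $\sum_{j\le n/(\theta N)}\binom nj\le e^{\alpha_Nn}$, where $\alpha_N\to0$ as $N\to\infty$. So we can fix $N$ with
$$\Psi(W_n)\le e^{-\varepsilon\eta n/2}\quad\text{for all }n\ge N.$$

Put $\gamma=\varepsilon\eta/4$, and let $\nu$ be as in the statement. By (3), $\rho_n\le e^{\gamma n}\psi$ with $\nu$-probability tending to $1$. Hence $\nu_n(W_n)\to0$.

Choose an integer $N'\ge N/\eta$. Let $n$ be a large multiple of $N'$, and let $w\notin W_n$. Factor $w$ into pieces $u_i$ by Lemma 4.1. Also cut it into blocks $v_1,\dots,v_{n/N'}$ of length $N'$.

Call $u_i$ *good* if it is shorter than $N$ and lies within one block. The other pieces have total length at most $\eta n+Nn/N'\le2\eta n$. By submultiplicativity,
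$$\sum_j\log\|A_{v_j}\|\le\sum_{u_i\text{ good}}\log\|A_{u_i}\|+2b\eta n\le\sum_i\log\|A_{u_i}\|+4b\eta n\le\log\|A_w\|+(1+4b)\eta n.$$
On $W_n$ the first and last expressions are $O(n)$. Integrate against $\nu_n$, divide by $n$, and let $n\to\infty$. ∎

**Proposition 4.3.** *There is exactly one equilibrium measure $\mu_t$. It is ergodic, with $\lambda_1>\lambda_2$. Every maximizing sequence satisfies $\nu_j\to\mu_t$ weakly and $\lambda_i(\nu_j)\to\lambda_i(\mu_t)$ for $i=1,2$.*

*Proof.* Pass to a subsequence with $\nu_j\to\nu$. By Lemma 4.2 and (E1), $\lambda_1(\nu)\le\liminf\lambda_1(\nu_j)$. By upper semicontinuity, $\lambda_1(\nu_j)\to\lambda_1(\nu)$. Since $\lambda_1+\lambda_2=\int\log|\det A_{x_0}|$ is continuous, $\lambda_2$ also converges. Upper semicontinuity of $h$ gives $F_t(\nu)\ge P(t)$, so $\nu$ is an equilibrium measure.

Almost every ergodic component of any equilibrium measure is an equilibrium measure. By (8), these components have $\lambda_1>\lambda_2$. By Theorem 2 they all equal a single measure. This proves uniqueness, and hence convergence of the whole sequence. ∎

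## 5. Analyticity

### 5.1 Bridges

For a $2\times2$ matrix with $Me_1\ne0$, define the scale-invariant quantities
$$\alpha(M)=\frac{\|Me_2\|}{\|Me_1\|},\qquad\tau(M)=\frac{|\det M|}{\|Me_1\|^2},\qquad q(M)=\alpha(M)+\tau(M).$$
Call an invertible $M$ *forward* if $q(M)\le1/10$, and *backward* if $q(M^{\mathsf T})\le1/10$.

**Lemma 5.1.**

1. *If $M$ is forward and backward, then $|M_{12}|,|M_{21}|,|M_{22}|\le|M_{11}|/9$.*
2. *Let $M$ be forward and backward. If $M'$ is forward, so is $M'M$. If $M'$ is backward, so is $MM'$.*
3. *If $M$ is forward and $\ell(M')\le b$, then $q(M'M)\le q(M)+4e^be^{-\ell(M)}$.*

*Proof.* (1) Let $s$ be the largest of the three moduli. The bounds on $\alpha(M)$ and $\alpha(M^{\mathsf T})$ give $100s^2\le|M_{11}|^2+s^2$.

(2) Normalize $M_{11}=1$. Put $v=Me_1=e_1+M_{21}e_2$ and $\Delta=\det M$. Then
$$Me_2=M_{12}v+\Delta e_2,\qquad\|M'v\|\ge\tfrac{89}{90}\|M'e_1\|.$$
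It follows that
$$q(M'M)\le|M_{12}|+\big(\tfrac{90}{89}\big)^2|\Delta|\,q(M')\le|M_{12}|+|\Delta|/9.$$
On the other hand,
$$\alpha(M)\ge\frac{|\langle Me_2,v\rangle|}{\|v\|^2}\ge|M_{12}|-|\Delta|/9,\qquad\tau(M)\ge\tfrac{81}{82}|\Delta|.$$
Thus $q(M'M)\le q(M)$. Transposing gives the second assertion.

(3) Write $Me_2=\zeta Me_1+y$ with $y\perp Me_1$. Then $|\zeta|\le\alpha(M)$ and $\|y\|=\tau(M)\|Me_1\|$. Hence
$$\alpha(M'M)\le\alpha(M)+e^b\tau(M),\qquad\tau(M'M)\le e^b\tau(M).$$
Finally, $\|M\|^2\le2\|Me_1\|^2$ gives $\tau(M)\le2e^{-\ell(M)}$. ∎

A nonempty word is a *bridge* if all its nonempty prefixes have forward matrices and all its nonempty suffixes have backward matrices. By Lemma 5.1(2), a concatenation of bridges is a bridge. A bridge is *irreducible* if it is not a concatenation of two bridges. Let $\mathcal B_n$ and $\mathcal C_n$ be the Borel sets of bridges and of irreducible bridges of length $n$.

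Put
$$X=\{x:\ A_{x_{[0,n)}}\text{ is forward and }A_{x_{[-n,0)}}\text{ is backward for all }n\ge1\}.$$
Call $i$ a *cut time* of $x$ if $T^ix\in X$. By definition, the word between any two cut times is a bridge.

**Lemma 5.2.** *In a bi-infinite concatenation of irreducible bridges, the cut times are exactly the junctions. Every bridge factors uniquely into irreducible bridges.*

*Proof.* Junctions are cut times because concatenations of bridges are bridges. Any other cut time would split an irreducible bridge into two bridges.

A factorization of a bridge $w$ exists by induction on its length. It is unique because its junctions are the cut times of $\cdots www\cdots$. ∎

### 5.2 Cut times have uniformly positive density

Fix $t_1<0$ with $P(t_1)>P_*(t_1)$, and put $\mu=\mu_{t_1}$. We make two reductions.

First, simultaneous conjugation of the matrices changes neither $P$, nor $F_t$, nor the exponents. So we may assume that $(\mathbb Ce_1,\mathbb Ce_2)$ lies in the support of the $\mu$-law of the pair of distinct lines $(E(x),H(x))$.

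By Oseledets' theorem, for almost every $x$, all limit points of the normalized matrices $A_{x_{[0,n)}}$ have rank one and kernel $H(x)$. Those of $A_{x_{[-n,0)}}$ have rank one and image $E(x)$. If $H(x)=\mathbb C(\zeta,1)$ and $E(x)=\mathbb C(1,\xi)$, then
$$q(A_{x_{[0,n)}})\to|\zeta|,\qquad q(A_{x_{[-n,0)}}^{\mathsf T})\to|\xi|.$$
So there are $L$ and a set of positive measure on which both quantities are less than $1/20$ for all $n\ge L$.

Second, replace the cocycle by its $L$-th power, and update the constant $b$. By (E3), the inequality $P>P_*$ persists, the equilibrium measure is still $\mu$, and it suffices to prove analyticity for the power.

After these reductions there is $\kappa>0$ such that, for every $R$, the open set
$$Y_R=\{x:\ q(A_{x_{[0,n)}})<\tfrac1{20}\text{ and }q(A_{x_{[-n,0)}}^{\mathsf T})<\tfrac1{20}\text{ for }1\le n\le R\}$$
has $\mu(Y_R)\ge2\kappa$.

**Lemma 5.3.** *There is $\gamma>0$ such that every ergodic $\nu$ with $F_{t_1}(\nu)>P(t_1)-\gamma$ has $\nu(X)\ge\kappa$.*

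*Proof.* It suffices to show that $\liminf\nu_j(X)\ge2\kappa$ for every maximizing sequence. Put $2c=\lambda_1(\mu)-\lambda_2(\mu)>0$ and $\ell_n(x)=\ell(x_{[0,n)})$. Given $\eta>0$, Kingman's theorem provides $N$ with $\int|\ell_N/N-2c|\,d\mu<\eta$.

By Proposition 4.3, $\nu_j$ has distinct exponents for large $j$. Put $\varphi=2f-\log|\det A_{x_0}|$, with $f$ as in (4) for $\nu_j$. Then
$$|\varphi|\le b,\qquad S_n\varphi\le\ell_n,\qquad\int\varphi\,d\nu_j\to2c.$$
Let $\bar\varphi=S_N\varphi/N$. Since $\ell_N$ is continuous and $\nu_j\to\mu$, for large $j$ we have
$$\int|\bar\varphi-2c|\,d\nu_j\le\int|\ell_N/N-2c|\,d\nu_j+\int(\ell_N/N-\bar\varphi)\,d\nu_j<2\eta.$$

Apply the maximal ergodic inequality for $T$ and for $T^{-1}$. Outside a set of $\nu_j$-measure $8\eta/c$, the averages of $|\bar\varphi-2c|$ over all the time intervals $[0,n)$ and $[-n,0)$ are at most $c/2$. Also $|S_n\bar\varphi-S_n\varphi|\le2Nb$. So outside this set,
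$$\ell(x_{[0,n)})\ge cn\quad\text{and}\quad\ell(x_{[-n,0)})\ge cn\qquad\text{for all }n\ge4Nb/c.\tag{10}$$

Choose an integer $R\ge4Nb/c$ with $4e^b\sum_{n\ge R}e^{-cn}\le1/20$. Suppose $x\in Y_R$ satisfies (10). Induction on $n$ using Lemma 5.1(3), applied to $A_{x_{[0,n)}}$ and to $A_{x_{[-n,0)}}^{\mathsf T}$, shows that $x\in X$.

Since $Y_R$ is open, $\liminf\nu_j(X)\ge2\kappa-8\eta/c$. Let $\eta\to0$. ∎

If $\Psi_{t_1}(\mathcal C_n)>0$, then $\nu_{\mathcal C_n}(X)=1/n$ by Lemma 5.2. Lemmas 5.3 and 2.1 therefore give the exponential tail bound
$$\Psi_{t_1}(\mathcal C_n)\le e^{-\gamma n}\qquad\text{for all }n>1/\kappa.\tag{11}$$

### 5.3 The induced operator

Let $\mathbb D$ be the closed unit disc. For a bridge $w$ and $z\in\mathbb D$, write
$$A_w\binom1z=a_w(z)\binom1{f_w(z)}.$$
Lemma 5.1(1) gives
$$f_w(\mathbb D)\subset\mathbb D,\qquad\operatorname{Lip}f_w\le\tfrac12,\qquad\operatorname{Lip}\log|a_w|\le\tfrac18,\qquad\tfrac12\le\frac{|a_w(z)|}{\|A_w\|}\le2.\tag{12}$$
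Also $f_{ww'}=f_{w'}\circ f_w$ and $a_{ww'}=a_w\cdot(a_{w'}\circ f_w)$. On the Banach space of Lipschitz functions on $\mathbb D$, define
$$\mathcal L_{t,s}u(z)=\sum_{n\ge1}e^{-sn}\int_{\mathcal C_n}|a_w(z)|^t\,u(f_w(z))\,dm^n(w).$$

Each term is an entire operator-valued function of $(t,s)$. By (11) and (12), for complex $(t,s)$ near $(t_1,P(t_1))$, the $n$-th term has norm $O(e^{-\gamma n/2})$. So $\mathcal L_{t,s}$ is holomorphic there. The operator is nonzero: $\mu(X)>0$, so by recurrence some $\mathcal B_n$, and hence some $\mathcal C_n$, has positive measure.

**Lemma 5.4.** *For real $(t,s)$ in this neighbourhood, $\mathcal L_{t,s}$ has an algebraically simple eigenvalue $\Lambda(t,s)>0$ with a strictly positive eigenfunction. The rest of its spectrum lies in a disc of smaller radius.*

*Proof.* This is the usual Ruelle–Perron–Frobenius argument. Write $\mathcal L=\mathcal L_{t,s}$. The set
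$$\{u>0:\ u(0)=1,\ \operatorname{Lip}\log u\le|t|/4\}$$
is convex and compact in the uniform norm. By (12), it is preserved by $u\mapsto\mathcal Lu/\mathcal Lu(0)$. Schauder's theorem gives $u_0>0$ with $\mathcal Lu_0=\Lambda u_0$.

Put $\mathcal Mu=\mathcal L(u_0u)/(\Lambda u_0)$. Then $\mathcal M^ju(z)$ is the average of $u(f_w(z))$ over concatenations $w$ of $j$ irreducible bridges, with probability density
$$p_w(z)=\Lambda^{-j}e^{-s|w|}|a_w(z)|^t\,u_0(f_w(z))/u_0(z).$$
Here $\operatorname{Lip}f_w\le2^{-j}$, and $\operatorname{Lip}\log p_w\le C$ with $C$ independent of $j$ and $w$. So for real $u$,
$$|\mathcal M^ju(z)-\mathcal M^ju(z')|\le2^{-j}|z-z'|\operatorname{Lip}u+(1-e^{-C|z-z'|})\operatorname{osc}u.$$
Consequently
$$\operatorname{Lip}\mathcal M^ju\le2^{-j}\operatorname{Lip}u+C\operatorname{osc}u,\qquad\operatorname{osc}\mathcal M^ju\le2^{1-j}\operatorname{Lip}u+(1-e^{-2C})\operatorname{osc}u.$$
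Choose $\eta>0$ with $\eta C<e^{-2C}$, and then $j$ large. Then $\mathcal M^j$ strictly contracts the norm $\operatorname{osc}+\eta\operatorname{Lip}$ on Lipschitz functions modulo constants. Since $\mathcal M1=1$, the lemma follows. ∎

### 5.4 Proof of Theorem 3

By Proposition 4.3, only analyticity remains. An isolated simple eigenvalue of a holomorphic family of operators is holomorphic [Ka, Chapter VII]. So $\Lambda$ is real analytic near $(t_1,P(t_1))$. Every bridge has length at least one, so $\Lambda(t,s+\sigma)\le e^{-\sigma}\Lambda(t,s)$ for small $\sigma>0$. Thus $\partial_s\Lambda<0$.

By Lemma 5.4, $\Lambda(t,s)<1$ if and only if $\sum_{j\ge1}\mathcal L_{t,s}^j1(0)<\infty$. By unique factorization and (12), this is equivalent to
$$\sum_{n\ge1}e^{(P(t)-s)n}\,\Psi_t(\mathcal B_n)<\infty.\tag{13}$$
By (2), this holds for $s>P(t)$.

For $t$ near $t_1$, the equilibrium measure $\mu_t$ exists, and
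$$F_{t_1}(\mu_t)\ge P(t_1)-2b|t-t_1|>P(t_1)-\gamma.$$
Hence $\mu_t(X)\ge\kappa$. By Theorem 2, $\mu_t$ is mixing. So for large $n$,
$$(\mu_t)_n(\mathcal B_n)\ge\mu_t(X\cap T^{-n}X)\ge\kappa^2/2.$$
By (3), $\Psi_t(\mathcal B_n)\ge e^{-o(n)}$. Thus (13) fails for $s<P(t)$.

By continuity, $\Lambda(t,P(t))=1$ for all $t$ near $t_1$. The analytic implicit function theorem shows that $P$ is analytic near $t_1$. ∎

### 5.5 Proof of Theorem 1

Here $\lambda_1-\lambda_2=2\lambda_1\ge0$. So $P_*$ is the constant $\lim_{\varepsilon\downarrow0}h_\varepsilon$, where
$$h_\varepsilon=\sup\{h(\nu):\nu\text{ ergodic},\ \lambda_1(\nu)\le\varepsilon\}.$$
The variational principle gives
$$P_*\le P(t)\le\max\{h_\varepsilon,\ \log m(\mathcal I)+t\varepsilon\}.$$
Therefore $P_*=P(-\infty)$, and $P>P_*$ on $(t_c,0)$.

Parts 1 and 2 now follow from monotonicity of $P$ and Theorems 2 and 3. The formula for $P'(t)$ holds because $s\mapsto F_s(\mu_t)$ is a supporting line of $P$ at $t$.

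If $\nu$ is an equilibrium measure at $t<t_c$, then
$$P(t_c)\ge F_{t_c}(\nu)=P(t_c)+(t_c-t)\lambda_1(\nu).$$
So $\lambda_1(\nu)=0$ and $h(\nu)=P(-\infty)$. The converse is immediate. The assertion at $t_c$ follows from Theorem 2. ∎

## 6. Proof of Theorem 4

Let $A_u$ be parabolic. Then $\|A_u^j\|\asymp j$, so $\delta\ge1$. The periodic measure of $u$ shows that $P\ge0$. For $t<-\delta$ the sequence $Z_n(t)$ is bounded. Hence $P=0$ on $(-\infty,-\delta]$.

**Location of $t_c$.** Suppose $t<0$ and $P(t)=0$. Let $V$ be a finite prefix code, meaning a set of nonempty words none of which is a prefix of another. Concatenations of words of $V$ decode uniquely. By (2), for every $j$,
$$\Big(\sum_{v\in V}\|A_v\|^t\Big)^j\le j\max_{v\in V}|v|.$$
Hence $\sum_{v\in V}\|A_v\|^t\le1$.

Let $W$ be the finite set of nonempty words with $\|A_w\|\le R$, and consider the tree of all their prefixes. Its leaves form a prefix code $V_1\subset W$. The one-letter extensions of words of $W$ that lie outside the tree form a prefix code $V_2$.

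Each word of $W$ either has an extension in $V_2$ or is a branch point of the tree. There are at most $|V_1|$ branch points. Thus
$$|W|\le|V_1|+|V_2|\le2(e^bR)^{|t|}.$$
This holds for all $R$, so $\delta\le|t|$. Therefore $t_c=-\delta$.

For $t\le-\delta$, any invariant measure with $\lambda_1=0$ has $F_t=h\ge0$, so it is an equilibrium measure. For $t<-\delta$ there are no others, by Theorem 1.

**The endpoint.** Let $t=-\delta\ge-2$. Suppose there is an ergodic equilibrium measure $\mu$ with $\lambda_1>0$. Put $p=|u|$. Choose a letter $a$ different from the last letter of $u$, and a letter $a'$ different from its first. Then neither $au$ nor $ua'$ has period $p$.

Fix a small $\eta>0$. Let $G_l$ be the set of words of length $l$ with no $p$-periodic factor of length at least $\eta l$. By full support, $au$ occurs with positive limiting frequency $\mu$-almost surely. So $\mu_l(G_l)\to1$, and (7) gives $\Psi(G_l)\ge c(\mu)$ for large $l$.

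Consider the words of length $n$ of the form
$$v\,a\,u^j\,a'\,v',\qquad2\eta n\le jp\le n/4,\quad|v|,|v'|\ge n/4,\quad v\in G_{|v|},\quad v'\in G_{|v'|}.$$
A $p$-periodic factor not contained in the displayed $u^j$ has length at most $\eta n+p+1$. So for large $n$, the word determines both $j$ and $|v|$. For each $j$ there are at least $n/5$ choices of $|v|$. Also $\psi(u^j)\ge\text{const}\cdot j^{-2}$. By (2),
$$1\ge c_1n\sum_{2\eta n\le jp\le n/4}j^{-2}\ \xrightarrow[n\to\infty]{}\ c_1p\Big(\frac1{2\eta}-4\Big),$$
with $c_1>0$ independent of $\eta$. This is false for small $\eta$. By ergodic decomposition, every equilibrium measure has $\lambda_1=0$. ∎

## 7. Proof of Proposition 5

### (a) A first-order transition

Give $U=U_1$ mass $1$, and give $B=U_1U_0=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ mass $32$. Normalizing these masses would only shift $P$ by a constant. The only line with a finite $U$-orbit is $\mathbb Re_1$. The proximal matrix $B$ does not fix it, so the pair is SIP.

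Let $N(\mathbf n)$ be the sum of the entries of $U^{n_j}B\cdots BU^{n_0}$. It is comparable to the norm of this matrix, and $N(\mathbf n)\ge2^j$. Put
$$Q_j(t,s)=32^j\sum_{n_0,\dots,n_j\ge0}e^{-s(j+n_0+\dots+n_j)}N(\mathbf n)^t.$$
Then $\sum_jQ_j(t,s)$ and $\sum_ne^{-sn}Z_n(t)$ converge together.

Distinct words in $U,B$ give distinct elements of $\mathrm{SL}_2(\mathbb Z)$. So $\sum_jQ_j(-8,0)\le\sum N^{-3}<\infty$, and $P(-8)\le0$. The two fixed points give $P\ge0$ and $P(-3)\ge\log(32/27)>0$. Hence $P(t_c)=0$ and $-8\le t_c<-3$.

Let $t_c<t'<t<-3$. Normalize the terms of $Q_j(t',0)<\infty$ to a probability distribution on $\mathbf n$. With all coordinates except $n_i$ fixed, $N=x^{\mathsf T}U^{n_i}y$ for positive vectors with $x_1/x_2,\ y_1/y_2\in[1,2]$. So $N$ is proportional to $\vartheta+n_i$ for some $\vartheta\in[1,3]$. The mean of $n_i$ is therefore at most
$$C:=\sum_{n\ge0}n(1+n/3)^{-3}<\infty.$$
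For $s\ge0$, Jensen's inequality gives
$$Q_j(t,s)\ge Q_j(t',0)\,2^{j(t-t')}e^{-s(j+C(j+1))}.$$

Take $s=(t-t')\log2/(1+C)$. Since $P(t')>0$, we have $\sum_jQ_j(t',0)=\infty$. Hence $\sum_jQ_j(t,s)=\infty$, and $P(t)\ge s$. Letting $t'\downarrow t_c$ shows that
$$P'(t_c+)\ge\frac{\log2}{1+C}>0=P'(t_c-).$$

### (b) Many transitions

Expand
$$\prod_{j=3}^{J+2}(2^{t+j}-1)=g_0(t)-g_1(t),$$
where each $g_i$ is a nonempty finite sum of terms $2^{kt}$, with repetitions allowed. For each term $2^{kt}$ of $g_i$, take one letter with matrix $2^kU_i$, and use counting measure. The cocycle is SIP because $(U_0,U_1)$ is. Its partition function is
$$Z_n(t)=\sum_{w\in\{0,1\}^n}\|U_w\|^t\prod_{i<n}g_{w_i}(t).$$

For $t\le-2$ the pair $(U_0,U_1)$ has zero pressure, so $P(t)\le\log\max\{g_0(t),g_1(t)\}$. The words $0^n$ and $1^n$ give equality. The difference $g_0-g_1$ has simple zeros at $-3,\dots,-(J+2)$. So $P$ has a corner at each of these points.

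### (c) No equilibrium measure

Use counting measure on $\{0,1\}$, and put
$$G_0=\begin{pmatrix}2&0\\0&1/2\end{pmatrix},\qquad G_1=2\begin{pmatrix}0&1\\1&1\end{pmatrix},\qquad A_i=U_i\otimes G_i.$$
Then $\lambda_1=\lambda_1^U+\lambda_1^G$, where the superscripts name the two factor cocycles.

Determinants give $\lambda_1^G(\nu)\ge\nu\{x_0=1\}\log2$. If $\nu\{x_0=1\}=0$, then $\lambda_1^G(\nu)=\log2$. So $\lambda_1^G(\nu)>0$ for every invariant $\nu$. For $t\le-2$ we have $h+t\lambda_1^U\le0$, and therefore $F_t(\nu)<0$ for every $\nu$.

The matrix $G_1G_0^n$ has trace $2^{1-n}$ and determinant $-4$, so its spectral radius is bounded. Also $\|U_1U_0^n\|=O(n)$. Hence $F_t$ tends to $0$ along the periodic measures of $0^n1$. So $P(t)=0$, and it is not attained.

The matrix $A_1^2A_0$ is positive, hence proximal. For strong irreducibility, consider the Zariski closure of the group generated by $A_0,A_1$. It contains the Jordan components $U_0\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes G_0$ of $A_0$. It also contains their conjugates by $A_1^2$, which we write as $U'\otimes\mathrm{Id}$ and $\mathrm{Id}\otimes G'$.

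A finite invariant union of nonzero proper subspaces would yield one such subspace preserved by the $k$-th powers of these four matrices, for some $k\ge1$. But $U_0^k$ and $U'^k$ have no common eigenvector, and neither do $G_0^k$ and $G'^k$. By Burnside's theorem, the four powers generate the full matrix algebra. This is a contradiction. ∎

## References

[Ba] A. R. Barron, *The strong ergodic theorem for densities: generalized Shannon–McMillan–Breiman theorem*, Ann. Probab. 13 (1985).

[BCS] J. Buzzi, S. Crovisier, O. Sarig, *Strong positive recurrence and exponential mixing for diffeomorphisms*, preprint (2025).

[Be] H. Berbee, *Periodicity and absolute regularity*, Israel J. Math. 55 (1986).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BKM] B. Bárány, A. Käenmäki, I. D. Morris, *Domination, almost additivity, and thermodynamic formalism for planar matrix cocycles*, arXiv:1802.01916.

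[Br] R. C. Bradley, *Basic properties of strong mixing conditions. A survey and some open questions*, Probab. Surveys 2 (2005).

[DGR] L. J. Díaz, K. Gelfert, M. Rams, *Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles*, Comm. Math. Phys. 367 (2019).

[FK] D.-J. Feng, A. Käenmäki, *Equilibrium states of the pressure function for products of matrices*, Discrete Contin. Dyn. Syst. 30 (2011).

[FKO] J. Fiala, P. Kleban, A. Özlük, *The phase transition in statistical models defined on Farey fractions*, arXiv:math-ph/0203048.

[Ge] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, 2nd ed., de Gruyter, 2011.

[GL] Y. Guivarc'h, É. Le Page, *Spectral gap properties for linear random walks and Pareto's asymptotics for affine stochastic recursions*, Ann. Inst. H. Poincaré Probab. Stat. 52 (2016).

[Go] S. Gouëzel, *Exponential bounds for random walks on hyperbolic spaces without moment conditions*, Tunis. J. Math. 4 (2022).

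[IV] D. Ioffe, Y. Velenik, *Ballistic phase of self-interacting random walks*, in Analysis and Stochastics of Growth Processes and Interface Models, Oxford, 2008.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[Ke] H. Kesten, *On the number of self-avoiding walks*, J. Math. Phys. 4 (1963).

[LP] É. Le Page, *Théorèmes limites pour les produits de matrices aléatoires*, Lecture Notes in Math. 928, Springer, 1982.

[MQ] R. Mohammadpour, A. Quas, *Non-unique equilibrium measures and freezing phase transitions for matrix cocycles for negative t*, arXiv:2507.01148.

[MV] R. Mohammadpour, P. Varandas, *Statistical properties of equilibrium states for fiber-bunched matrix cocycles and applications*, arXiv:2508.05771.

[R1] T. Rush, *On the superadditive pressure for 1-typical, one-step, matrix-cocycle potentials*, arXiv:2308.16694.

[R2] T. Rush, *Frostman dimension of Furstenberg measure for SL(2,ℝ) random matrix products*, arXiv:2601.14061.
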